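# The capacity of private information retrieval from colluding servers on almost every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raviv, Tamo and Yaakobi gave a private information retrieval (PIR) scheme of rate $1/s$ for files stored on the edges of a graph with $s$ servers. It is perfectly private against acyclic coalitions, but a coalition learns whether the requested file lies on each cycle that it spans. We replace acyclicity by a weighted sparsity condition that can accommodate any family of coalitions, and we prove a matching converse. For $3\le t\le s-2$, the $t$-private capacity of the complete graph is exactly
$$\frac{2t}{s\,(t^2-t+2)}.$$
For each fixed $t\ge3$, the same formula holds for almost every graph. For $t=2$, we show that the rate $1/s$ is optimal on the complete graph up to an exponentially small error.

## 1. Introduction

### 1.1 Model

Let $G=(V,E)$ be a simple graph with $s$ vertices (servers) and $n\ge 1$ edges. Each edge $e$ carries a file $X_e$, stored at its two ends. The files are independent and uniform over a common finite alphabet. Lengths and entropies are measured in units of one file. For $S\subseteq V$, let $E(S)$ be the set of edges contained in $S$. For a function $w$ on $V$, write $w(S)=\sum_{v\in S}w_v$.

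To retrieve $X_\phi$, the user draws queries $Q=(Q_v)_{v\in V}$ from a finitely supported distribution $P^\phi$, independently of the files. Server $v$ returns a string $A_v$, which is a function of $Q_v$ and its files. The length of $A_v$ is determined by $Q_v$. For every $Q$ in the support of $P^\phi$, the answers must determine $X_\phi$.

A scheme is *private against $S$* if the law of $Q_S=(Q_v)_{v\in S}$ does not depend on $\phi$. Thus privacy always means perfect privacy. A scheme is *$t$-private* if it is private against all sets of at most $t$ servers.

We always require privacy against single servers, so the expected length $d_v$ of $A_v$ does not depend on $\phi$. The *rate* is $1/d(V)$. The *capacity* $C_t(G)$ is the supremum of the rates of $t$-private schemes, linear or not, over all file sizes.

### 1.2 Previously known results

The main theorem of Raviv, Tamo and Yaakobi [1, Theorem 4] determines the view of every coalition in their scheme of rate $1/s$. A coalition $S$ learns exactly which cycles of $G[S]$ contain $\phi$. In particular, the scheme is private against acyclic sets. They also prove $C_2(G)\le 2/s$ for regular graphs. Their Problem 1 asks to close this factor of two. Their Problem 5 asks for any nontrivial scheme that resists cycles.

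The later work known to me falls into two groups. This survey is from memory, and no proof below depends on it.

* **No collusion.** The capacity $C_1$ was studied by Banawan and Ulukus [2], Sadeh, Gu and Tamo [3], Kong, Meel, Maranzatto, Tamo and Ulukus [4], and Ge, Wang, Xu and Zhang [5]. The best bounds I know for complete graphs are those of [5]:
$$\frac{4/3-o(1)}{s}\le C_1(K_s)\le\frac{1/(\mathrm e-2)+o(1)}{s},\qquad \frac1{\mathrm e-2}<1.393 .$$
The upper bound also applies to $C_t$ for every $t$.
* **Collusion below the replication factor.** With $\rho$ copies of each file, Jia and Jafar [6] achieve rate $(\rho-t)/s$. For $\rho=2$ and $t\ge2$ this gives nothing.

For complete graphs the comparison is as follows.

| | Best previously known to me | This paper |
|---|---|---|
| $t=2$ | $\frac1s\le C_2\le\frac{1.393+o(1)}s$ | $\frac1s\le C_2\le\frac1{s(1-2^{1-s})}$ |
| $3\le t\le s-2$ | $\Omega(s^{-2})\le C_t\le\frac{1.393+o(1)}s$ | $C_t=\frac{2t}{s(t^2-t+2)}$ |

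### 1.3 New results

Given $w:V\to[1,\infty)$, call a set $S\subseteq V$ **$w$-sparse** if
$$|E(S')|+1\le w(S')\qquad\text{for every nonempty }S'\subseteq S .$$

**Theorem 1.** Let $G$ be any graph.

**(a)** For every $w:V\to[1,\infty)$ and $\varepsilon>0$, there is a linear scheme with fixed answer lengths $d_v\le w_v+\varepsilon$ that is private against all $w$-sparse sets simultaneously.

**(b)** Every scheme that is private against $S$ satisfies $|E(S')|\le d(S')$ for all $S'\subseteq S$.

For $w\equiv1$, the $w$-sparse sets are exactly the acyclic sets of [1]. For $w\equiv k$, they include all sets that induce a union of $k$ forests.

Theorem 1 also determines the optimal download for any prescribed family $\mathcal P$ of coalitions, closed under subsets, to within one file per server. Let $x\ge0$ minimize $x(V)$ subject to $x(S)\ge|E(S)|$ for all $S\in\mathcal P$. Then the optimal download lies between $x(V)$ and $x(V)+s$, by (b) and by (a) with $w=x+1$.

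Parts (a) and (b) differ by the term $+1$. The next theorem shows that this term is needed. Call $G$ **$r$-tileable** if its cliques with at least $r$ vertices can be given nonnegative weights so that the cliques through each vertex have total weight $1$. For example, this holds if $V$ can be partitioned into such cliques.

**Theorem 2.** Put $c_t=\frac{t-1}2+\frac1t=\frac{t^2-t+2}{2t}$.

**(a)** Every graph satisfies $C_t(G)\ge 1/(c_ts)$.

**(b)** If $t\ge3$ and $G$ is $(t+2)$-tileable, then $C_t(G)=1/(c_ts)$. In particular, this holds for $K_s$ whenever $3\le t\le s-2$.

**(c)** If $G$ is $r$-tileable with $r\ge2$, then $\frac1s\le C_2(G)\le\frac1{s(1-2^{1-r})}$.

**(d)** Fix $t\ge3$, and let $G$ be a uniformly random graph on $s$ labelled vertices. With probability tending to $1$, we have $C_t(G)=1/(c_ts)$ and $C_2(G)=(1+o(1))/s$.

We also sharpen the factor of two for the examples in [1].

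**Theorem 3.**

**(a)** Let $G=K_{k,k}$, so $s=2k$. Then
$$\frac1s\le C_3(G)\le\frac1{s\,(1-\frac12 3^{1-k})},$$
and $C_t(G)=\frac{4t}{s(t^2+3)}$ for every odd $t$ with $5\le t\le s-3$.

**(b)** If $G$ is regular of degree at least $2$ and has girth greater than $t\ge2$, then $\frac1s\le C_t(G)\le\frac t{t-1}\cdot\frac1s$.

These results solve Problem 5 of [1], with the optimal rate on almost every graph. They settle Problem 1 asymptotically for complete graphs and almost all graphs when $t=2$, and for $K_{k,k}$ when $t=3$.

## 2. The scheme: proof of Theorem 1(a)

We first construct a scheme that is almost private, and then remove its leakage exactly.

Let $\mathcal P$ be the family of $w$-sparse sets. It is closed under subsets and contains all singletons. Fix an integer $L\ge2/\varepsilon$ and put $M_v=\lceil Lw_v\rceil$. Then $M_v\ge L$, $M_v/L\le w_v+\varepsilon/2$, and
$$M(S)-L\ge L\,|E(S)|\qquad\text{for all nonempty }S\in\mathcal P. \tag{1}$$
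Files are column vectors in $\mathbb F_q^L$, where $q$ is a large prime power. Constants in $O(\cdot)$ may depend on $G$, $L$ and $M$, but not on $q$.

### Step 1. The basic scheme

An *ordinary query* to $v$ consists of a matrix $Q_{v,e}\in\mathbb F_q^{M_v\times L}$ for each edge $e\ni v$. The answer is
$$A_v=\sum_{e\ni v}Q_{v,e}X_e ,$$
which has length $M_v/L$.

The user picks independent secret matrices $\Lambda_v\in\mathbb F_q^{L\times M_v}$, each uniform among those of rank $L$. These are matrix analogues of the secret server coefficients in [1]. Then, independently for each edge $e$, the user picks $(Q_{v,e})_{v\in e}$ uniformly subject to
$$\sum_{v\in e}\Lambda_vQ_{v,e}=\begin{cases}I_L&\text{if }e=\phi,\\0&\text{otherwise.}\end{cases} \tag{2}$$
Thus $\sum_v\Lambda_vA_v=X_\phi$. Let $P_0^\phi$ be the resulting law of $Q$.

### Step 2. Sparse coalitions see almost uniform queries

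For $S\subseteq V$, let $R_S$ be the $M(S)\times L|E(S)|$ block matrix with block rows indexed by $S$ and block columns indexed by $E(S)$. Its $(v,e)$ block is $Q_{v,e}$ if $v\in e$, and zero otherwise. A matrix with no columns is regarded as having full column rank.

**Lemma 4.** Let $S\in\mathcal P$ and $\phi\in E$. Under $P_0^\phi$, the law of $Q_S$ is within total variation distance $O(1/q)$ of uniform. Moreover, $R_S$ has full column rank with probability $1-O(1/q)$.

*Proof.* Condition on all the $\Lambda_v$. If an edge $e$ has an end $u\notin S$, then the part of $(Q_{v,e})_{v\in e}$ seen by $S$ is exactly uniform, because $\Lambda_u$ is surjective. It is also independent of the blocks of all other edges. So it suffices to study $R_S$, and we may assume that $a=|E(S)|$ is positive.

Let $\Omega$ be the space of all matrices with the block pattern of $R_S$. Call $R\in\Omega$ *good* if, for each $v\in S$, deleting the first $L$ rows of block row $v$ leaves a matrix of full column rank.

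*Most matrices in $\Omega$ are good.* Fix $v$ and delete these $L$ rows. Join each column to the remaining rows in which the pattern allows a nonzero entry. Take any nonempty set of columns, and let $S'\subseteq S$ be the union of their edges. The set has at most $L|E(S')|$ columns and at least $M(S')-L$ neighbouring rows. By (1) and Hall's theorem, some matching covers all columns.

The corresponding maximal minor is a nonzero polynomial of degree $La$, since the allowed entries are distinct variables. By the Schwartz–Zippel lemma, it vanishes on at most a fraction $La/q$ of $\Omega$. A union bound over $v$ shows that at most a fraction $sLa/q$ of $\Omega$ is not good.

*Good matrices have almost their uniform probability.* Write $\Lambda_S$ for the $L\times M(S)$ matrix $(\Lambda_v)_{v\in S}$. The equations (2) for $e\in E(S)$ read $\Lambda_SR_S=J$, for a fixed matrix $J$ depending on $\phi$. Given $\Lambda_S$, they define an affine subspace of $\Omega$ of codimension $L^2a$, on which $R_S$ is uniform. Hence the density of $R_S$ with respect to the uniform law on $\Omega$ is
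$$\rho(R)=q^{L^2a}\Pr[\Lambda_SR=J].$$

Let $\Lambda'=(\Lambda'_v)_{v\in S}$ be a uniform $L\times M(S)$ matrix, and let $\mathcal F$ be the event that every $\Lambda'_v$ has rank $L$. Then $\Lambda_S$ is distributed as $\Lambda'$ conditioned on $\mathcal F$. A good $R$ has full column rank, so $\Pr[\Lambda'R=J]=q^{-L^2a}$. Therefore
$$\rho(R)=\frac{\Pr[\mathcal F\mid\Lambda'R=J]}{\Pr[\mathcal F]}\ge\Pr[\mathcal F\mid\Lambda'R=J].$$

Given $\Lambda'R=J$, the rows of $\Lambda'$ are independent and uniform on cosets of the left kernel of $R$. Fix $v\in S$. Since $R$ is good, any values on the first $L$ coordinates of block $v$ extend to a vector of the left kernel. So the rows of $\Lambda'_v$ are independent and uniform on affine spaces of dimension at least $L$. Each row lies in the span of the at most $L-1$ preceding rows with probability at most $1/q$. It follows that $\rho(R)\ge1-sL/q$ for every good $R$.

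The total variation distance from uniform is the average of $\max(1-\rho,0)$ over $\Omega$. It is therefore at most $sL(a+1)/q$. The rank statement follows because good matrices have full column rank. ∎

Let $P_1^\phi$ be $P_0^\phi$ conditioned on the event that $R_S$ has full column rank for every $S\in\mathcal P$. This event has probability $1-O(1/q)$. Hence, for every $S\in\mathcal P$, the law of $Q_S$ under $P_1^\phi$ is still within $O(1/q)$ of uniform.

### Step 3. Making privacy perfect

Allow one further query, $*$, meaning "send all your files". Call a query tuple *universal* if its answers determine every file. For $S\subseteq V$, let $\Pi_S$ replace all queries outside $S$ by $*$. We also let $\Pi_S$ act linearly on signed measures by push-forward. Note that $\Pi_W\Pi_S=\Pi_{W\cap S}$.

If $Q$ is in the support of some $P_1^\phi$ and $S\in\mathcal P$, then $\Pi_SQ$ is universal. Indeed, the servers outside $S$ supply every file outside $E(S)$. Subtracting their contributions from $A_S$ leaves $R_SX_{E(S)}$, which determines $X_{E(S)}$.

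Define the inclusion–exclusion operator
$$\Psi=\sum_{B\in\mathcal P}\ \sum_{S\subseteq B}(-1)^{|B\setminus S|}\,\Pi_S .$$
We claim that
$$\Pi_W\Psi=\Pi_W\qquad\text{for all }W\in\mathcal P. \tag{3}$$
Multiplying by $\Pi_W$ turns each $\Pi_S$ into $\Pi_{S\cap W}$. If $B\not\subseteq W$, the inner sum then vanishes, by pairing the sets $S$ that differ in one fixed element of $B\setminus W$. All subsets of $W$ lie in $\mathcal P$, so the remaining terms sum to
$$\sum_{S\subseteq W}\Pi_S\sum_{S\subseteq B\subseteq W}(-1)^{|B\setminus S|}=\Pi_W .$$
This proves (3).

Fix a reference edge $\phi_0$, and put
$$\sigma^\phi=\Psi\big(P_1^{\phi_0}-P_1^\phi\big),\qquad\tau=\sum_{\psi\in E}|\sigma^\psi|,$$
where the absolute value is taken pointwise. Each $\sigma^\phi$ has total mass zero and is supported on universal tuples. It is a signed sum of at most $3^s$ measures $\Pi_S(P_1^{\phi_0}-P_1^\phi)$ with $S\in\mathcal P$, and each of these has $\ell_1$-norm $O(1/q)$ by Step 2. So the total mass $\eta$ of $\tau$ is $O(1/q)$.

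Now define
$$P^\phi=\frac{P_1^\phi+\sigma^\phi+\tau}{1+\eta}.$$
Since $\sigma^\phi+\tau\ge0$, this is a probability distribution. It has the three required properties.

* **Correctness.** Every tuple in its support is universal or lies in the support of $P_1^\phi$. In both cases the answers determine $X_\phi$.
* **Privacy.** By (3), for $W\in\mathcal P$ we have $\Pi_WP^\phi=\Pi_W(P_1^{\phi_0}+\tau)/(1+\eta)$. This does not depend on $\phi$.
* **Download.** A server receives $*$ with probability at most $\eta$. So $d_v\le M_v/L+n\eta\le w_v+\varepsilon$ for large $q$.

### Step 4. Fixed answer lengths

All the probabilities above are rational. Let $N$ be a common denominator, and let each file consist of $N$ subfiles in $\mathbb F_q^L$. To retrieve $X_\phi$, list each tuple $Q$ exactly $NP^\phi(Q)$ times, shuffle the list uniformly, and use the $i$-th tuple on the $i$-th subfiles.

A coalition $W\in\mathcal P$ sees a uniformly random ordering of a multiset that does not depend on $\phi$. Each server's total answer length is now constant and equals $d_v$ in units of the enlarged file. This proves Theorem 1(a). ∎

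**Remark.** The proof never uses that an edge has exactly two ends, or that edges are distinct. So Theorem 1(a) holds for arbitrary replication, with $E(S)$ the set of files all of whose copies lie in $S$.

## 3. The converse

Fix any scheme, and let $\mathcal P$ now be the family of sets against which it is private.

All entropies and mutual informations are computed for a fixed value of $Q$ and then averaged over $Q\sim P^\phi$. For fixed $Q$, a quantity that involves only files and $A_S$ depends only on $Q_S$. Hence, **if $S\in\mathcal P$, its average does not depend on the request**. For other quantities we show the request as a superscript. Switching the request in this way is the standard device of Sun and Jafar [7]. Conditioning on the files of other servers is used for graphs in [3, 5].

For $B\subseteq V$, let $Z_B=(X_e)_{e\notin E(B)}$. The answers of all servers outside $B$ are functions of $Z_B$. For a set $T\subseteq V$, a vertex $v\notin T$, and an edge $e$ disjoint from $T$, define
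$$h_v=H(A_v),\qquad f_v(T)=H(A_v\mid Z_{T\cup\{v\}}),\qquad m_v(T)=h_v-f_v(T),$$
$$\kappa_e(T)=I^e(X_e;A_{V\setminus T}).$$
Thus $f_v(T)$ is the entropy of $A_v$ when the only unknown files of $v$ are those it shares with $T$. The quantity $\kappa_e(T)$ measures how much the user still learns about the requested file if the answers of $T$ are lost. We have
$$m_v(\emptyset)=h_v\le d_v,\qquad\kappa_e(\emptyset)=1,\qquad0\le\kappa_e(T)\le1 .$$

**Lemma 5.** If $S\in\mathcal P$ and $T\cap S=\emptyset$, then
$$H(A_S\mid Z_{S\cup T})\ge\sum_{u\in S}f_u(T)+\sum_{e\in E(S)}\kappa_e(T). \tag{4}$$
Consequently,
$$\sum_{u\in S}m_u(T)\ge\sum_{e\in E(S)}\kappa_e(T). \tag{5}$$

*Proof.* Put $Z=Z_{S\cup T}$. Then
$$H(A_S\mid Z)=H(A_S\mid Z,X_{E(S)})+I(X_{E(S)};A_S\mid Z).$$
Given $Z$ and $X_{E(S)}$, the unknown files of a server $u\in S$ are exactly those joining $u$ to $T$. These sets of files are disjoint for different $u$. So the answers are conditionally independent, and the first term equals $\sum_{u\in S}f_u(T)$.

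Since the files are independent, the second term is at least $\sum_{e\in E(S)}I(X_e;A_S\mid Z)$. By privacy, we may evaluate the summand for $e$ under the request $e$. The file $X_e$ is independent of $Z$, and $A_{V\setminus T}$ is a function of $(A_S,Z)$. Hence
$$I(X_e;A_S\mid Z)=I^e(X_e;A_S,Z)\ge\kappa_e(T).$$
This proves (4). Inequality (5) follows from $H(A_S\mid Z)\le h(S)$. ∎

Taking $T=\emptyset$ in (5), for each subset of a private set, proves **Theorem 1(b)**.

The next lemma produces the missing term $+1$.

**Lemma 6.** Let $S=U\cup\{v\}\in\mathcal P$ with $v\notin U$. Let $T$ be disjoint from $S$, and let $\phi$ be an edge disjoint from $T\cup U$. Then
$$\sum_{u\in S}m_u(T)-\sum_{e\in E(S)}\kappa_e(T)-\kappa_\phi(T)\ \ge\ m_v(T\cup U)-\kappa_\phi(T\cup U). \tag{6}$$

*Proof.* Put $Z=Z_{S\cup T}$ and $W=V\setminus(T\cup U)$. Both ends of $\phi$ lie in $W$, and the only vertex of $W$ in $S\cup T$ is $v$. So $X_\phi$ is part of $Z$, and $(A_W,X_\phi)$ is a function of $(A_v,Z)$. By the chain rule,
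$$\begin{aligned}
\kappa_\phi(T)-\kappa_\phi(T\cup U)&=H^\phi(A_U\mid A_W)-H^\phi(A_U\mid A_W,X_\phi)\\
&\le h(U)-H(A_U\mid A_v,Z)\\
&=h(U)-H(A_S\mid Z)+f_v(T\cup U)\\
&=h(S)-H(A_S\mid Z)-m_v(T\cup U).
\end{aligned}$$
Substituting (4) gives (6). ∎

The right side of (6) may be negative. However, its sum around a private cycle is nonnegative.

**Lemma 7 (cycle inequality).** Let $Y\in\mathcal P$ be the vertex set of a cycle. Let $U$ be disjoint from $Y$, with $U\cup\{v\}\in\mathcal P$ for all $v\in Y$. Then
$$\sum_{v\in Y}\Big(d(U\cup\{v\})-|E(U\cup\{v\})|-1\Big)\ge0 .$$

*Proof.* Orient the cycle, and let $\phi_v$ be its edge leaving $v$. Apply (6) with $T=\emptyset$ and $\phi=\phi_v$, use $h\le d$, and sum over $v\in Y$. The sum in the statement is at least
$$\sum_{v\in Y}m_v(U)-\sum_{v\in Y}\kappa_{\phi_v}(U).$$
The $\phi_v$ are distinct edges of $E(Y)$. So this is nonnegative by (5) with $S=Y$ and $T=U$. ∎

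## 4. Proofs of the capacity theorems

### Proof of Theorem 2

**(a)** We have $c_1=1$ and $c_{j+1}-c_j=\frac12-\frac1{j(j+1)}\ge0$. A set $S$ of size $j$, with $1\le j\le t$, therefore satisfies
$$|E(S)|+1\le\binom j2+1=jc_j\le jc_t .$$
Apply Theorem 1(a) with $w\equiv c_t$ and let $\varepsilon\to0$.

**(b)** Take a $t$-private scheme and a clique $K$ with at least $t+2$ vertices. Choose disjoint sets $U,Y\subseteq K$ uniformly at random, with $|U|=t-1$ and $|Y|=3$. Since $t\ge3$, Lemma 7 applies. For a uniform $v\in Y$, the set $U\cup\{v\}$ is a uniform $t$-subset of $K$. Taking expectations gives
$$t\,\frac{d(K)}{|K|}\ge\binom t2+1,$$
that is, $d(K)\ge c_t|K|$. Summing over cliques with the tiling weights gives $d(V)\ge c_ts$, which matches (a).

**(c)** The lower bound is (a), since $c_2=1$. For the upper bound, take a $2$-private scheme and a clique $K$ of size $k\ge r$.

Order $K$ uniformly at random as $v_1,\dots,v_k$. Put $T_j=\{v_1,\dots,v_j\}$ and $\phi=\{v_{k-1},v_k\}$. For $0\le j\le k-2$, define
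$$\bar m_j=\mathbb E\,m_{v_k}(T_j),\qquad\bar\kappa_j=\mathbb E\,\kappa_\phi(T_j),\qquad x_j=\bar m_j-\bar\kappa_j .$$
Because the ordering is uniform, $\mathbb E\,m_{v_i}(T_j)=\bar m_j$ and $\mathbb E\,\kappa_{\{v_i,v_l\}}(T_j)=\bar\kappa_j$ for all distinct $i,l>j$.

For $0\le j\le k-3$, apply (6) with $T=T_j$, $U=\{v_{j+1}\}$ and $v=v_{j+2}$. Taking expectations gives
$$2x_j\ge x_{j+1}.$$
Next, (5) with $S=\phi$ and $T=T_{k-2}$ gives $2\bar m_{k-2}\ge\bar\kappa_{k-2}$. So $x_{k-2}\ge-\bar\kappa_{k-2}/2\ge-\frac12$. Therefore
$$\frac{d(K)}k-1\ge x_0\ge2^{2-k}x_{k-2}\ge-2^{1-k}\ge-2^{1-r}.$$
Summing with the tiling weights gives $d(V)\ge s(1-2^{1-r})$.

**(d)** By (b) and (c), it suffices to show that for each fixed $r$, the graph $G$ is $r$-tileable with probability tending to $1$. We use the following consequence of a theorem of Erdős and Rényi [8]. A random bipartite graph with $k$ vertices on each side and constant positive edge probability has a perfect matching with probability tending to $1$ as $k\to\infty$.

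Let $k=\lfloor s/r\rfloor$, which is at least $r$ for large $s$. Split $V$ into sets $V_1,\dots,V_r$ of size $k$ and a remainder $V_{r+1}$ of size less than $r$. Start with the $k$ singleton cliques of $V_1$.

Suppose that $V_1\cup\dots\cup V_i$, with $i\le r$, has been partitioned into $k$ cliques of size $i$ by looking only at edges inside this set. Join a clique to a vertex of $V_{i+1}$ if that vertex is adjacent to the whole clique. These events are independent, each with probability $2^{-i}$. So with probability tending to $1$, some matching covers $V_{i+1}$ (for $i=r$, first pad $V_{r+1}$ with dummy vertices). Enlarge the matched cliques.

After $r$ steps, $V$ is partitioned into cliques of sizes $r$ and $r+1$. ∎

### Proof of Theorem 3

The lower bounds $1/s$ are those of [1], and also follow from Theorem 1(a) with $w\equiv1$.

**(a), $t=3$.** Order the two sides independently and uniformly as $a_1,\dots,a_k$ and $b_1,\dots,b_k$. Put $T_j=\{a_1,b_1,\dots,a_j,b_j\}$ and $\phi=\{a_k,b_k\}$, and let $v$ be a uniformly chosen end of $\phi$. For $0\le j\le k-1$, let
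$$\bar m_j=\mathbb E\,m_v(T_j),\qquad\bar\kappa_j=\mathbb E\,\kappa_\phi(T_j),\qquad x_j=\bar m_j-\bar\kappa_j .$$

For $j\le k-2$, apply (6) with $T=T_j$ and $U=\{a_{j+1},b_{j+1}\}$. The set $U$ has one vertex on each side, so the three $m$-terms on the left have total expectation $3\bar m_j$. The set $U\cup\{v\}$ spans two edges, each uniform among the edges disjoint from $T_j$. Hence $3x_j\ge x_{j+1}$.

As before, (5) with $S=\phi$ and $T=T_{k-1}$ gives $x_{k-1}\ge-\frac12$. Thus $d(V)/s-1\ge x_0\ge-\frac123^{1-k}$.

**(a), odd $t\ge5$.** Write $t=2\ell+1$ and put
$$c=\frac{\ell(\ell+1)+1}t=\frac{t^2+3}{4t}.$$
The assumption $t\le s-3$ says that $k\ge\ell+2$. Choose uniformly a set $U$ with $\ell$ vertices on each side, and a disjoint set $Y$ with two vertices on each side. Then $Y$ spans a $4$-cycle, and $U\cup\{v\}$ spans $\ell(\ell+1)$ edges for each $v\in Y$. Averaging Lemma 7 gives $d(V)\ge cs$.

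Conversely, a set of $j$ vertices spans at most $\lfloor j^2/4\rfloor$ edges. The ratio $(\lfloor j^2/4\rfloor+1)/j$ equals $c$ for $j=t$, and equals $1\le c$ for $j=1$. For $2\le j\le t-1$, it is at most
$$\frac j4+\frac1j\le\frac{t-1}4+\frac1{t-1}\le\frac t4\le c .$$
So Theorem 1(a) with $w\equiv c$ gives the matching rate.

**(b)** Run a non-backtracking random walk with $t$ vertices, starting from a uniform directed edge. By regularity, each of its vertices is uniform on $V$. By the girth assumption, its vertices are distinct. Its vertex set $S$ therefore satisfies $d(S)\ge t-1$ by Theorem 1(b). Taking expectations gives $t\,d(V)/s\ge t-1$. ∎

## 5. An explicit scheme with one-symbol files

The scheme of Section 2 needs long files. At a constant-factor cost in rate, cycles can be resisted with one-symbol files and the same upload as in [1]. The construction masks queries with Reed–Solomon codewords, an idea familiar from [9]. Recall that a graph is *$k$-degenerate* if every nonempty subgraph has a vertex of degree at most $k$.

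**Proposition 8.** Let $k\ge1$, and let $q$ be a prime power at least the maximum degree of $G$. There is a scheme for files in $\mathbb F_q$, with rate $1/((k+1)s)$ and an upload of $2n$ symbols, that is private against every $S$ for which $G[S]$ is $k$-degenerate.

*Proof.* At each server $v$, fix distinct public elements $\beta_{v,e}\in\mathbb F_q$ for the edges $e\ni v$. The user picks independent uniform polynomials $p_v$ of degree less than $k$. Independently for each edge $e=\{u,v\}$, the user picks a uniform pair $(z_{u,e},z_{v,e})$ subject to
$$z_{u,e}+z_{v,e}=\mathbf 1[e=\phi]+p_u(\beta_{u,e})+p_v(\beta_{v,e}).$$
Server $v$ receives $(z_{v,e})_{e\ni v}$. It returns $\sum_{e\ni v}z_{v,e}X_e$ and the $k$ sums $\sum_{e\ni v}\beta_{v,e}^{\,i}X_e$ for $0\le i<k$. From these, the user computes
$$\sum_v\sum_{e\ni v}\big(z_{v,e}-p_v(\beta_{v,e})\big)X_e=X_\phi .$$

For privacy, consider the linear map
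$$(p_v)_{v\in S}\longmapsto\big(p_u(\beta_{u,e})+p_v(\beta_{v,e})\big)_{e=\{u,v\}\in E(S)} .$$
Suppose that a nonzero vector $(y_e)_{e\in E(S)}$ is orthogonal to its image. Then $\sum_{e\in E(S),\,e\ni v}y_e\beta_{v,e}^{\,i}=0$ for all $v\in S$ and $0\le i<k$. The edges with $y_e\ne0$ form a subgraph with a vertex of degree between $1$ and $k$. At that vertex, these equations contradict the invertibility of a Vandermonde matrix. So the map is onto.

It follows that the sums $z_{u,e}+z_{v,e}$ for $e\in E(S)$ are jointly uniform, whatever $\phi$ is. On an edge leaving $S$, the coalition sees a single independent uniform symbol. Hence $Q_S$ is exactly uniform. ∎

With $k=t-1$, this gives a $t$-private scheme of rate $1/(ts)$ on every graph. Since $c_t/t\ge7/16$, this is at least $7/16$ of the capacity in Theorem 2(b).

## 6. What remains open

Our schemes have zero error and perfect privacy. We show that their rates approach the capacity, but not that it is attained at a finite file size.

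For $K_s$, the case $t=s$ requires downloading everything, by Theorem 1(b). Three values of $t$ remain undetermined:

* For $t=1$, we do not improve on [5].
* For $t=2$, the exponentially small gap of Theorem 2(c) remains.
* For $t=s-1$, Theorems 1(b) and 2(a) place the optimal download between $s(t-1)/2$ and $s(t-1)/2+s/(s-1)$.
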